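\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{A short proof of the bounds on the Chevalley-Bass number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the upper and lower bounds on the Chevalley-Bass number of a field due to Gillibert, Gillibert and Ranieri. The upper bound comes from an explicit formula for the required root, and the lower bound from three test elements. The proof uses neither cohomology nor the structure of the groups $(\Z/p^\nu\Z)^\times$.
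\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Fix a field $K$ of characteristic zero, write $K_{\ab}$ for its largest subfield that is abelian over $\Q$, and suppose that $[K_{\ab}:\Q]$ is finite. An element of $K$ can acquire an $n$th root in $K(\zeta_n)$ without having one in $K$. By results of Chevalley \cite{Chevalley}, Bass \cite{Bass} and Smith \cite{Smith}, the loss is bounded: some integer $A\geq 1$ satisfies
\begin{equation}
\label{eq:suitable}
K^\times\cap (K(\zeta_{An})^\times)^{An}\subseteq (K^\times)^n \qquad\text{for all } n\geq 1.
\end{equation}

Bilu \cite{Bilu} gives an account of this theorem in the present generality. He calls such an integer $A$ \emph{suitable}, and calls the least suitable integer the \emph{Chevalley-Bass number} of $K$. We denote it by $\Lambda$. Bilu's account, based on Smith's method, yields explicit multiples of $\Lambda$, such as $64$ for $K=\Q$.

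\medskip

Our aim is a simple proof of the following sharper result \cite[Theorem~1.1]{GGR}.

\begin{theorem}[J.~Gillibert, F.~Gillibert, G.~Ranieri]
\label{thm:main}
With $K$ as above, denote by $\lambda$ the order of the group of roots of unity of $K$, and by $f$ the least positive integer with $K_{\ab}\subseteq\Q(\zeta_f)$. Put
$$
f':=\prod_{p\mid\lambda}p^{\ord_p(f)} \quad\text{if } 4\mid f,
\qquad\qquad
f':=4\prod_{p\mid\lambda}p^{\ord_p(f)} \quad\text{if $f$ is odd}.
$$
Then
$$
\lcm\left(4,\lambda,\frac{f'}{\lambda}\right)\mid\Lambda\mid f'.
$$
\end{theorem}

The proof in \cite{GGR} first expresses $\ord_p(\Lambda)$ through the surjectivity of maps between Galois cohomology groups. It then studies these groups by means of inflation-restriction sequences, the cohomology of cyclic subgroups of $(\Z/p^\nu\Z)^\times$, ramification and Sah's lemma. The case where $p=2$ and $\zeta_4\notin K$ needs its own argument at several stages. The same paper also contains an algorithm for $\Lambda$ and Diophantine applications, which we do not revisit.

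We obtain the upper bound by writing down the root that \eqref{eq:suitable} asks for.

\begin{proposition}
\label{prop:root}
Let $d,q\geq 1$ and $N=dq$. Assume that $d$ is divisible by $4$, by every prime factor of $q$, and by $\gcd(f,N)$. Then $K(\zeta_N)$ has a $K$-automorphism $\sigma$ with $\sigma(\zeta_N)=\zeta_N^{1+d}$. If $x\in K^\times$ equals $\beta^N$ for some $\beta\in K(\zeta_N)$, then
$$
y:=\frac{\beta^{1+d}}{\sigma(\beta)}
$$
lies in $K$ and satisfies $y^q=x$.
\end{proposition}

The only computation behind this formula is the sum of an arithmetic progression, and the prime $2$ is treated like the others. For the lower bound, we show first that $\lambda\mid\Lambda$. This leaves only the primes with $\ord_p(f')>2\ord_p(\lambda)$. For these, the relevant Galois group consists of classes $1+kN$ with $N^2\equiv 0$, so its structure is evident, again for every $p$.

Several ideas are borrowed. Lemma~\ref{lem:descent}, which takes the place of Sah's lemma, is the device used in the short proof of Schinzel's theorem on abelian binomials \cite{Schinzel} due to W\'ojcik \cite{Wojcik} and Stevenhagen \cite{Stevenhagen}; see also \cite{Lenstra}. Norms of roots of unity, computed by geometric sums, appear in the proof of Chevalley's theorem \cite[\S3]{Bilu} and in \cite[Lemma~2.4]{GGR}. The test elements $-4$ and $\zeta_{p^{\ord_p(\lambda)}}$, the way the minimality of $f$ is exploited, and the use of auxiliary primes come from \cite[Lemmas~2.6, 2.8 and~2.10]{GGR}. What we add is the identity $y^q=x$ and the reduction of the lower bound just described.

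No result of these papers is assumed, not even the existence of $\Lambda$. Besides basic Galois theory of cyclotomic fields, we use two textbook facts. The first is that every positive integer divides $\ell-1$ for some prime $\ell$. The second is Kummer's theorem: if $\zeta_m\in K$, then every cyclic extension of $K$ of degree $m$ has the form $K(\alpha)$ with $\alpha^m\in K^\times$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs}

We keep the notation of Theorem~\ref{thm:main}. Inside a fixed algebraic closure of $K$, let $\mu_N=\langle\zeta_N\rangle$ be the group of $N$th roots of unity. We regard
$$
G_N:=\Gal(K(\zeta_N)/K)\simeq\Gal\bigl(\Q(\zeta_N)/K\cap\Q(\zeta_N)\bigr)
$$
as a subgroup of $(\Z/N\Z)^\times$. For an integer $g$ whose class lies in $G_N$, we write $\sigma_g$ for the automorphism $\zeta_N\mapsto\zeta_N^g$. Since $K\cap\Q(\zeta_N)\subseteq\Q(\zeta_f)\cap\Q(\zeta_N)=\Q(\zeta_{\gcd(f,N)})$,
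\begin{equation}
\label{eq:GN}
G_N \text{ contains every } g\in(\Z/N\Z)^\times \text{ with } g\equiv 1 \bmod \gcd(f,N).
\end{equation}

The integer $\lambda$ is even and divides $\lcm(2,f)$. Hence $f'$ is a multiple of $4$ and of $\lambda$, with the same prime factors as $\lambda$. For $p\mid\lambda$ we have $\ord_p(f')=\ord_p(f)$, except when $p=2$ and $f$ is odd, in which case $\ord_2(f')=2$.

We shall use the following consequences of B\'ezout's identity without comment. An element $x\in K^\times$ is an $n$th power in $K$ if $x^a$ is one for some $a$ prime to $n$, or for two coprime values of $a$. It is also an $n$th power if it is a $q$th power for every prime power $q\mid n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Divisibility properties of suitable integers}

The first part of the next lemma is stated in \cite[Proposition~6.1]{Bilu}. The second part is our source of lower bounds.

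\begin{lemma}
\label{lem:test}
Let $A$ be a suitable integer.
\begin{enumerate}
\item[(i)] If $B$ is suitable, then so is $\gcd(A,B)$.
\item[(ii)] Let $p$ be a prime. If some $x\in K^\times$ is an $N$th power in $K(\zeta_N)$ but not a $p$th power in $K$, then $\ord_p(A)\geq\ord_p(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $D=\gcd(A,B)$, and let $x\in K^\times$ be a $Dn$th power in $K(\zeta_{Dn})$. Then $x^{A/D}$ is an $An$th power in $K(\zeta_{An})$, hence an $n$th power in $K$. The same holds for $x^{B/D}$, and $A/D$ is prime to $B/D$. So $x$ is an $n$th power in $K$.

(ii) Put $M=\lcm(A,N)$. Then $x^{M/N}$ is an $M$th power in $K(\zeta_M)$, hence an $(M/A)$th power in $K$. If $\ord_p(A)<\ord_p(N)$, then $p$ divides $M/A$ but not $M/N$, and $x$ would be a $p$th power in $K$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The elements $y_g$ and their powers}

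\begin{lemma}
\label{lem:descent}
Let $x=\beta^N\in K^\times$ with $\beta\in K(\zeta_N)$, and let $\sigma_g\in G_N$. Then $y_g:=\beta^g/\sigma_g(\beta)$ lies in $K$, and $y_g^N=x^{g-1}$.
\end{lemma}

\begin{proof}
Let $\tau\in G_N$. As $\beta^N\in K$, we have $\tau(\beta)=\xi\beta$ with $\xi\in\mu_N$. Since $\tau$ commutes with $\sigma_g$,
$$
\tau(y_g)=\frac{(\xi\beta)^g}{\sigma_g(\xi\beta)}=\frac{\xi^g\beta^g}{\xi^g\sigma_g(\beta)}=y_g.
$$
Thus $y_g\in K$. Moreover $y_g^N=x^g/\sigma_g(x)=x^{g-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:root}]
By assumption, every prime factor of $N$ divides $d/2$. In particular the integers $1+kd$, for $0\leq k<q$, are prime to $N$, so they represent the kernel $U$ of $(\Z/N\Z)^\times\to(\Z/d\Z)^\times$. By \eqref{eq:GN} we have $U\subseteq G_N$. Hence $\sigma=\sigma_{1+d}$ exists, and $y=y_{1+d}$ lies in $K$ by Lemma~\ref{lem:descent}.

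Put $\eta=\sigma(\beta)/\beta\in\mu_N$. Multiplication by $\sigma$ permutes $U$, so
$$
1=\prod_{u\in U}\frac{\sigma_u\sigma(\beta)}{\sigma_u(\beta)}=\prod_{u\in U}\sigma_u(\eta)=\eta^S,
\qquad\text{where}\quad
S=\sum_{k=0}^{q-1}(1+kd)=q\left(1+(q-1)\frac d2\right).
$$
The factor $1+(q-1)d/2$ is prime to $N$, so $\eta^q=1$. As $y=\beta^d/\eta$, we get $y^q=\beta^{dq}=x$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The three obstructions}

\begin{lemma}
\label{lem:lower}
Every suitable integer $A$ is divisible by $\lambda$, by $4$ and by $f'/\lambda$.
\end{lemma}

\begin{proof}
In each case we exhibit a pair $(x,N)$ to which Lemma~\ref{lem:test}(ii) applies.

\smallskip
\emph{Divisibility by $\lambda$.} Choose a prime $\ell\equiv 1\pmod{\lambda f}$. By \eqref{eq:GN}, $G_\ell=(\Z/\ell\Z)^\times$, so $K(\zeta_\ell)$ contains a cyclic extension of $K$ of degree $\lambda$. By Kummer's theorem this extension is $K(\alpha)$ with $\alpha^\lambda\in K^\times$. Let $p\mid\lambda$. Then $\alpha^\lambda$ is not a $p$th power in $K$: otherwise, as $\mu_p\subseteq K$, we would have $\alpha^{\lambda/p}\in K$ and $[K(\alpha):K]<\lambda$. Since $\ell\neq p$, neither is $\alpha^{\lambda\ell}$. Take $x=\alpha^{\lambda\ell}$ and $N=\lambda\ell$.

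\smallskip
\emph{Divisibility by $4$.} If $\zeta_4\in K$, then $4\mid\lambda\mid A$. If not, then $-4=(1+\zeta_4)^4$ is not a square in $K$. Take $x=-4$ and $N=4$.

\smallskip
\emph{Divisibility by $f'/\lambda$.} Let $p\mid\lambda$, and put $w=\ord_p(\lambda)$ and $e=\ord_p(f')$. We must show that $\ord_p(A)\geq e-w$. As $\lambda\mid A$, we may assume that $e>2w$. Then $e\geq 3$, so $e=\ord_p(f)$. Put $N=f/p^w$. Then $\ord_p(N)=e-w>w$, so $f\mid N^2$ and
$$
(1+kN)(1+k'N)\equiv 1+(k+k')N \pmod f.
$$
Thus $k\mapsto 1+kN$ is an isomorphism from $\Z/p^w\Z$ onto the kernel of $(\Z/f\Z)^\times\to(\Z/N\Z)^\times$.

The group $\Gal(K(\zeta_f)/K(\zeta_N))$ lies in this kernel. If it were nontrivial, it would contain the unique subgroup of order $p$, which consists of the classes $1+kf/p$ and has fixed field $\Q(\zeta_{f/p})$ in $\Q(\zeta_f)$. Since $G_f$ fixes $K_{\ab}$, we would get $K_{\ab}\subseteq\Q(\zeta_{f/p})$, against the minimality of $f$. Therefore $\zeta_f\in K(\zeta_N)$. Take $x=\zeta_f^N$. This is a root of unity of order $p^w$, so by the definition of $w$ it lies in $K$ and is not a $p$th power there.
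\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of the main result}

\begin{lemma}
\label{lem:upper}
The integer $f'$ is suitable.
\end{lemma}

\begin{proof}
Let $N=f'n$, and let $x=\beta^N\in K^\times$ with $\beta\in K(\zeta_N)$. It is enough to show that $x$ is a $q$th power in $K$ whenever $q>1$ is a power of a prime $p$ and $q\mid n$.

If $p\nmid\lambda$, then $\zeta_p\notin K$, so there is $\sigma_g\in G_N$ with $p\nmid g-1$. By Lemma~\ref{lem:descent}, $x^{g-1}=y_g^N$ is a $q$th power in $K$, and hence so is $x$.

If $p\mid\lambda$, put $d=N/q$. This is a multiple of $f'$, hence of $4$, of $p$ and of $p^{\ord_p(f)}$. At every other prime, $d$ has the same valuation as $N$. So $\gcd(f,N)\mid d$, and Proposition~\ref{prop:root} provides a $q$th root of $x$ in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:upper}, suitable integers exist, so $\Lambda$ is defined. By Lemma~\ref{lem:test}(i), $\gcd(\Lambda,f')$ is suitable, and the minimality of $\Lambda$ gives $\Lambda\mid f'$. The lower bound is Lemma~\ref{lem:lower} with $A=\Lambda$.
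\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Examples}

Let $K=\Q$, so that $f=1$, $\lambda=2$ and $\Lambda=f'=4$. Take $d=4$, $q=2$ and $\beta=\sqrt2\in\Q(\zeta_8)$, so that $x=16$. Here $\sigma_5(\beta)=-\beta$, and Proposition~\ref{prop:root} returns the square root $y=-4$ of $x$.

Now take $d=q=2$ and $\beta=1+\zeta_4$, so that $x=-4$. The sum $S$ equals $4$, and the formula gives $y=-2$, whose square is $-x$. So the hypothesis $4\mid d$ cannot be dropped from Proposition~\ref{prop:root}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
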